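\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.77]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
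\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{Cap}

\title{Optimal rates for the reaction term in semi-linear SPDEs\\ with white or coloured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies pointwise estimation of the reaction function in a semi-linear parabolic SPDE whose diffusivity and noise level $\sigma$ tend to zero. The rate $\sigma^{2\beta/(2\beta+1)}$, known for H\"older smoothness $1\le\beta\le2$, is obtained for all $\beta>0$. Away from the point of interest, the reaction function only has to be measurable and of linear growth. For coloured noise of Riesz or spectral type this rate is shown to be suboptimal, and the minimax rate is determined for all $\beta>0$. It has a non-parametric and a parametric regime, and only the latter occurs in dimension $d\ge2$. In the interior of the parametric regime the exact minimax constant is found. The proofs rest on a semimartingale interpolation of the solution, which gives two-point density bounds and lower bounds for spatial averages. It also proves a conjectured variance bound for spatial averages in these models. An example shows that this bound fails under the general assumptions for which it was conjectured.
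\end{abstract}

\section{Introduction}

We determine how accurately the value $f(x_0)$ of an unknown \emph{reaction function} $f\colon\R\to\R$ can be recovered from one trajectory of
\begin{equation}\label{eq:SPDE}
\D X_t=\nu A_tX_t\,\D t+f(X_t)\,\D t+\sigma\,\D W_t,\qquad 0\le t\le T,
\end{equation}
on a domain $\Lambda\subset\R^d$. The Gaussian noise is white in time and may be correlated in space. The horizon $T$ is fixed. The known \emph{diffusivity} $\nu$ and \emph{noise level} $\sigma=\sigma(\nu)$ tend to zero in such a way that $\var(X_t(y))$ stays of order one. Precise assumptions are given in Section~\ref{sec:setting}.

\subsection{Statistical problem and contributions}

\subsubsection*{Earlier work}
Parametric inference on the reaction term at small diffusivity is due to \citet{GR}, and \citet{HT} estimate $f$ non-parametrically as $T\to\infty$. The present problem was introduced by \citet{G}. His main result, Theorem~3.9, bounds the error of a kernel estimator with bandwidth $h$ by
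\begin{equation}\label{eq:old}
\mathcal O(h^\beta)+\mathcal O_{\PP}(\sigma h^{-1/2}),
\end{equation}
provided that $f$ is globally Lipschitz-continuous, $1\le\beta\le2$ and $\sigma=o(h)$. This gives the rate $\sigma^{2\beta/(2\beta+1)}$ for white and coloured noise alike. A matching lower bound and a central limit theorem are proved there for white noise. For the one-dimensional heat equation with white noise and compactly supported $f\in C^3$, \citet{AG} have since obtained minimax posterior contraction rates in $L^2$ and a Bernstein--von Mises theorem. We know of no rates for $\beta<1$ and of no lower bounds for coloured noise.

\subsubsection*{Statistical results}
Theorem~\ref{thm:main} establishes \eqref{eq:old}, as a risk bound, for every $\beta>0$ and every $0<h\le1$. The conditions on the linear part and the noise are those of \citet{G}, but $f$ need not be Lipschitz-continuous. The theorem also gives a smaller stochastic error for coloured noise, and asymptotic normality for both kinds of noise.

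Theorem~\ref{thm:minimax} shows that the improved bound is optimal for the heat equation in any dimension and for the fractional heat equation on an interval. For instance, let $A_t=\Delta$ and let the noise have the spatial covariance $|y-y'|^{-\rho}$, $0<\rho<2\wedge d$, so that $\sigma=\nu^{\rho/4}$. Then the minimax rate is
\begin{equation}\label{eq:heat}
\nu^{\rho/4}\vee\nu^{\frac{\beta}{4\beta+2\rho/(2-\rho)}}\quad\text{if }d=1,
\qquad\qquad \nu^{\rho/4}\quad\text{if }d\ge2.
\end{equation}
This is always polynomially faster than the rate $\nu^{\rho\beta/(4\beta+2)}$ given by \eqref{eq:old}. Whenever the parametric term $\sigma$ strictly dominates, we also find the limit of the normalised minimax risk. In the other cases we determine the rate but not the constant.

\subsection{Probabilistic tools and contributions}

\subsubsection*{Densities and spatial averages without regularity of $f$}
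The main difficulty is to show that $y\mapsto X_t(y)$ takes values in a given interval of length $h$ on a set of measure at least of order $h$. Following the work of \citet{CKNP} on spatial ergodicity, \citet{G} and \citet{AG} use Malliavin calculus for this purpose, which involves derivatives of $f$. We instead view $X_t(y)$ as the terminal value of a real semimartingale with deterministic bracket and apply It\^o's formula to a Gaussian mollification. The drift is absorbed by an integrating factor, and only its size matters. This gives a one-sided bound for spatial averages (Proposition~\ref{prop:design}), which is all that the estimator needs.

Applied to pairs of locations, the same device bounds the two-point densities (Proposition~\ref{prop:density}). These bounds are the source of the faster rates. That two-point densities can produce parametric rates in non-parametric problems goes back to \citet{CL}. For smooth coefficients such bounds are known from Malliavin calculus \citep{DKN}. Smoothing an irregular function by the most recent noise is a familiar idea, see \citet{Romito} and \citet{ABLM}, and densities of Brownian motion with adapted drift are bounded by \citet{BK} and \citet{TT}.

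\subsubsection*{The variance of spatial averages}
In his Remark~4.5, \citet{G} conjectures that control of the derivatives of the marginal densities would give $\var(\int K((X_t(y)-x_0)/h)\,\D y)=\mathcal O(\sigma^2h^2)$. In their setting, \citet{AG} prove a bound of this order for space-time averages, even with sub-Gaussian tails. Theorem~\ref{thm:variance} proves the variance bound at fixed times for Lipschitz-continuous $f$. It applies to all models covered by Theorem~\ref{thm:minimax}, and in general if the exponent $\alpha$ of Assumption~\ref{ass:noise} is below $2/3$. For each $\alpha\ge2/3$ there is a Gaussian counterexample (Proposition~\ref{prop:counter}).

\subsection{Outline}
Section~\ref{sec:setting} fixes the model. Section~\ref{sec:main} defines the estimator and states the statistical results, and Section~\ref{sec:prob} provides the probabilistic estimates behind them. Section~\ref{sec:window} treats growing observation windows. The examples and the remaining proofs are dealt with in the appendix.

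\section{Setting and assumptions}\label{sec:setting}

Let $\Lambda\subset\R^d$ be open and let the \emph{observation window} $\Gamma\subset\Lambda$ be non-empty, open and bounded. Write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and the norm of $\cH=L^2(\Lambda)$. Functions are extended by zero. The noise is $W=B\bar W$, where $\bar W$ is a cylindrical Wiener process and $B$ is a known bounded operator on $\cH$. We put $\|\varphi\|_\HH=\|B^*\varphi\|$. For $0<\rho<d$ let
\[
\tn{\varphi}_\rho^2=\iint\varphi(y)\varphi(y')|y-y'|^{-\rho}\,\D y\,\D y',
\]
and let $\tn{\cdot}_d$ be the $L^2$-norm. These are translation-invariant Hilbert norms, and $|\varphi|\le\bar\varphi$ implies $\tn\varphi_\rho\le\tn{\bar\varphi}_\rho$.

For $\beta,L>0$, the class $\Sigma(\beta,L)$ consists of all Borel functions $f$ with $|f(x)|\le L(1+|x|)$ on $\R$ for which there is a polynomial $q$ of degree less than $\beta$ such that
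\[
|f(x)-q(x)|\le L|x-x_0|^\beta,\qquad |x-x_0|\le1.
\]
Every ball of the H\"older space of order $\beta$ lies in such a class, and our lower bounds only use functions from these balls. The initial condition $X_0$ is deterministic and bounded, and $\nu,\sigma\in(0,1]$. Constants in $\lesssim$, $\gtrsim$ and $\sim$ do not depend on $\nu$, on the bandwidth, on $f$ within its class, or on the time and space variables.

The first two conditions are taken from Assumptions~2.1 and~2.3 of \citet{G}. They are in force throughout.

\begin{assumption}[Linear part]\label{ass:linear}
We have $C_c^\infty(\Lambda)\subset\operatorname{dom}(A_t^*)$, and $(\nu A_t)$ generates an evolution family $S_{t,s}\varphi(y)=\int_\Lambda G_{t,s}(y,\eta)\varphi(\eta)\,\D\eta$ with $G_{t,s}\ge0$. The operator norms of $S_{t,s}$ on $\cH$ and the masses $\|G_{t,s}(y,\cdot)\|_{L^1}$ are bounded by a constant $C_0$.
\end{assumption}

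\begin{assumption}[Noise-scaling]\label{ass:noise}
There are constants $0<\alpha<1$ and $\underline C,\bar C>0$ such that $V_{s,t}(y)=\sigma^2\int_s^t\|G_{t,r}(y,\cdot)\|_\HH^2\,\D r$ satisfies, for $0\le s<t\le T$,
\[
V_{s,t}(y)\le\bar C(t-s)^\alpha\quad(y\in\Lambda),\qquad V_{s,t}(y)\ge\underline C(t-s)^\alpha\quad(y\in\Gamma).
\]
\end{assumption}

The third condition is optional. It quantifies the gain from coloured noise.

\begin{assumption}[Spatial scaling]\label{ass:space}
There are $0<\rho<d$, $0<H<1$ and $\ell=\ell(\nu)\in(0,1]$ such that, with $D(y,y')=(|y-y'|/\ell)^H\wedge1$, the following hold for $y,y'\in\Gamma$, $s<t$, $\varphi\in\cH$ and $c_1,c_2\in\R$:
\begin{enumerate}[(a)]
\item $\|\varphi\|_\HH\lesssim\tn\varphi_\rho$, and $\tn{S_{t,s}^*\varphi}_\rho\lesssim\tn\varphi_\rho$ if $\varphi\ge0$;
\item $\|G_{t,s}(y,\cdot)-G_{t,s}(y',\cdot)\|_{L^1}\lesssim D(y,y')(t-s)^{-\alpha/2}$;
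\item $\sigma^2\int_s^t\|c_1G_{t,r}(y,\cdot)+c_2G_{t,r}(y',\cdot)\|_\HH^2\,\D r\gtrsim(t-s)^\alpha\big((c_1+c_2)^2+D(y,y')^2c_2^2\big)$.
\end{enumerate}
We write $\theta=(d-\rho)/H$.
\end{assumption}

A \emph{solution} of \eqref{eq:SPDE} is a progressively measurable random field, on any filtered probability space carrying $\bar W$, with the following properties. Its paths are continuous in $L^2(\Gamma)$, we have $\sup_{t,y}\E|X_t(y)|<\infty$, and
\begin{align}
X_t(y)&=S_{t,0}X_0(y)+\int_0^tS_{t,s}f(X_s)(y)\,\D s+\zeta_t(y),\qquad \zeta_t(y)=\sigma\int_0^t\ip{G_{t,s}(y,\cdot)}{\D W_s},\label{eq:mild}\\
\ip{Y_t}{\varphi}&:=\ip{X_t-X_0}{\varphi}-\int_0^t\ip{X_s}{\nu A_s^*\varphi}\,\D s=\int_0^t\ip{f(X_s)}{\varphi}\,\D s+\sigma\ip{W_t}{\varphi}\label{eq:weak}
\end{align}
almost surely for each $(t,y)$ and $\varphi\in C_c^\infty(\Lambda)$. For Lipschitz-continuous $f$, see Lemma~E.1 of \citet{G}. For measurable $f$ and white noise, see \citet{GP}. Our upper bounds do not need uniqueness: they hold for every solution, and $\sup_f$ includes the supremum over solutions.

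\begin{example}[Standard models]\label{ex:standard}
Impose Dirichlet or Neumann boundary conditions and let either
\begin{enumerate}[(i)]
\item $A_t=\Delta$ on a bounded Lipschitz domain $\Lambda\subset\R^d$, and $a=2$, or
\item $A_t=-(-\Delta)^{a/2}$, defined spectrally, on $\Lambda=(0,1)$, with $0<a\le2$.
\end{enumerate}
Suppose that $\dist(\Gamma,\partial\Lambda)>0$ and that $\|\cdot\|_\HH\sim\tn\cdot_\rho$ on $\cH$ for some $0<\rho\le d$ with $\rho<a$. Put
\[
\ell=\nu^{1/a},\qquad\sigma^2=\ell^\rho,\qquad\alpha=1-\frac\rho a,\qquad H=\frac{a-\rho}2,\qquad\theta=\frac{2(d-\rho)}{a-\rho}.
\]
We call this a \emph{standard model}. By Lemma~\ref{lem:standard}, Assumptions~\ref{ass:linear} and~\ref{ass:noise} hold, and so does Assumption~\ref{ass:space} if $\rho<d$. Note that $\theta<1$ forces $d=1$.

The three types of noise in Example~2.5 of \citet{G} fit into this class. White noise is the case $\rho=d=1$, and Riesz noise is the case $\|\cdot\|_\HH=\tn\cdot_\rho$. For spectral noise on $(0,1)$, the operator $B$ multiplies the $j$th eigenfunction of $\Delta$ by a number of order $j^{-\varsigma}$, $0<\varsigma<1/2$. Then $\rho=1-2\varsigma$, see Appendix~\ref{app:examples}.
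\end{example}

\section{Estimator and statistical main results}\label{sec:main}

\subsection{Construction of the estimator}

\citet{G} combines two kernels with disjoint supports so as to reproduce linear functions. We use $k+1$ kernels, in the spirit of local polynomials \citep{Tsybakov}. We also compute the weights separately at each time, so that they are adapted.

Fix an integer $k\ge0$ and Lipschitz-continuous probability densities $K_0,\dots,K_k$, supported in disjoint closed subintervals of $[-1,1]$ ordered from left to right. For $0<h\le1$ set
\[
K_{i,h}(x)=\frac1hK_i\Big(\frac{x-x_0}h\Big),\qquad\cT_{i,t}=\int_\Gamma K_{i,h}(X_t(y))\,\D y,\qquad\cT_t=\min_i\cT_{i,t},
\]
and let $\bar K_h$ be the average of the $K_{i,h}$. If $\cT_t>0$, let $\mu_{i,t}$ be the law of $(X_t(y)-x_0)/h$ under the probability measure $\cT_{i,t}^{-1}K_{i,h}(X_t(y))\,\D y$ on $\Gamma$. Define $\gamma_{0,t},\dots,\gamma_{k,t}$ and $\psi_t$ by
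\[
\sum_{i=0}^k\gamma_{i,t}\int u^j\,\mu_{i,t}(\D u)=\one_{\{j=0\}}\quad(0\le j\le k),\qquad
\psi_t=\one_\Gamma\sum_{i=0}^k\gamma_{i,t}\frac{K_{i,h}(X_t)}{\cT_{i,t}}.
\]
By multilinearity, this linear system has determinant $\int\prod_{i<j}(u_j-u_i)\prod_i\mu_{i,t}(\D u_i)$. The gaps between the supports bound it from below, and all entries lie in $[-1,1]$. Cramer's rule gives $\sum_i|\gamma_{i,t}|\le C_K$ with a constant depending only on the kernels. Moreover, $\ip{\psi_t}{q(X_t)}=q(x_0)$ for all polynomials $q$ of degree at most $k$. Hence, for $f\in\Sigma(\beta,L)$ with $\beta\le k+1$,
\begin{equation}\label{eq:psi}
\int\psi_t=1,\quad\|\psi_t\|_{L^1}\le C_K,\quad|\psi_t|\lesssim\frac{\one_\Gamma\bar K_h(X_t)}{\cT_t},\quad|\ip{\psi_t}{f(X_t)}-f(x_0)|\le C_KLh^\beta.
\end{equation}

\begin{definition}
Let $w_t=(\|\psi_t\|_\HH+\sigma/\cT_t)^{-1}$ if $\cT_t>0$, and $w_t=0$, $\psi_t=0$ otherwise. The estimator of $f(x_0)$ is
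\[
\hat f_h=\frac1{\cJ_h}\int_0^Tw_t\ip{\psi_t}{\D Y_t},\qquad\cJ_h=\int_0^Tw_t\,\D t,
\]
with $\hat f_h=0$ if $\cJ_h=0$. Its observable standard error is $\cA_h=\sigma\sqrt T/\cJ_h\in(0,\infty]$.
\end{definition}

\begin{remark}[On the stochastic integral]\label{rem:pathwise}
Since $\|w_t\psi_t\|\lesssim\sigma^{-1}(\cT_t/h)^{1/2}$, the integrand is bounded and continuous in $L^2(\Gamma)$. Approximate it uniformly within $2^{-n}$ by $C_c^\infty(\Gamma)$-valued step processes which jump at stopping times of the data. By \eqref{eq:weak} and the Borel--Cantelli lemma, their integrals converge almost surely for every solution, as in \citet{Karandikar}. Thus $\hat f_h$ is one measurable function of the data, whatever $f$ is. For local operators $A_t$ it only uses $X$ on $\Gamma$.
\end{remark}

\subsection{Main results}

The size of the stochastic error is described by
\begin{equation}\label{eq:v}
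v_h^2=\begin{cases}\sigma^2h^{-1}&\text{in general},\\ \sigma^2\big(1+\ell^{d-\rho}\Theta(h)\big)&\text{under Assumption~\ref{ass:space}},\end{cases}
\qquad
\Theta(h)=\begin{cases}h^{\theta-1},&\theta<1,\\ \log(e/h),&\theta=1,\\ 1,&\theta>1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Grant Assumptions~\ref{ass:linear} (linear part) and~\ref{ass:noise} (noise-scaling). Let $\beta,L>0$ and choose $k\ge\beta-1$. Then, for all $0<h\le1$,
\[
\sup_{f\in\Sigma(\beta,L)}\E\big[|\hat f_h-f(x_0)|\wedge1\big]\lesssim h^\beta+v_h.
\]
On $\{\cJ_h>0\}$ we have $\hat f_h-f(x_0)=\mathcal B_h+\cA_hZ_h$, where, uniformly in $f\in\Sigma(\beta,L)$,
\begin{enumerate}[(a)]
\item $|\mathcal B_h|\le C_KLh^\beta$;
\item $\E Z_h^2\le1$ and $\PP(|Z_h|>x)\le2e^{-x^2/2}$ for $x>0$;
\item there is an event $\Omega_h$ with $\PP(\Omega_h^c)\lesssim v_h^2$ and $\E[\cA_h^2\one_{\Omega_h}]\lesssim v_h^2$;
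\item $Z_h\xrightarrow{d}N(0,1)$ if $v_h\to0$ and
\begin{equation}\label{eq:const}
\textstyle|\int\varphi|\lesssim\|\varphi\|_\HH,\qquad\varphi\in L^2(\Gamma).
\end{equation}
\end{enumerate}
\end{theorem}

In particular, $h=\sigma^{2/(2\beta+1)}$ gives the rate $\sigma^{2\beta/(2\beta+1)}$ for all $\beta>0$. Condition \eqref{eq:const} holds if $B$ is boundedly invertible, and in every standard model by \eqref{eq:duality}.

\begin{proof}
\textbf{Step 1} (Decomposition and proof of (a), (b)). By \eqref{eq:weak} the decomposition holds with
\[
\mathcal B_h=\frac1{\cJ_h}\int_0^Tw_t\big(\ip{\psi_t}{f(X_t)}-f(x_0)\big)\D t,\qquad Z_h=\frac1{\sqrt T}\int_0^Tw_t\ip{\psi_t}{\D W_t}.
\]
Claim (a) follows from \eqref{eq:psi}. The quadratic variation $\langle Z_h\rangle=T^{-1}\int_0^Tw_t^2\|\psi_t\|_\HH^2\,\D t$ is at most one, which gives (b).

\textbf{Step 2} (Proof of (c) and of the risk bound). Proposition~\ref{prop:design} (below), applied to each $K_{i,h}$, yields $c>0$ with $\PP(\cT_t<c)\lesssim v_h^2$ for $T/2\le t\le T$. Put $I=\{t\in[T/2,T]:\cT_t\ge c\}$ and $\Omega_h=\{|I|\ge T/4\}$. Markov's inequality gives $\PP(\Omega_h^c)\lesssim v_h^2$. By \eqref{eq:psi} and Corollary~\ref{cor:energy} (below) with $s=t$, we have $\sigma^2\E[\one_{\{t\in I\}}w_t^{-2}]\lesssim v_h^2$. H\"older's inequality shows $|I|^3\le\cJ_h^2\int_Iw_t^{-2}\,\D t$, and (c) follows. Finally, the risk is at most
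\[
C_KLh^\beta+\E[\cA_h^2\one_{\Omega_h}]^{1/2}+\PP(\Omega_h^c)^{1/2}\lesssim h^\beta+v_h.
\]

\textbf{Step 3} (Proof of (d)). Fix $t>0$. Proposition~\ref{prop:design} gives $c_t>0$ with $\sup_f\PP(\cT_t<c_t)\to0$. If $\cT_t\ge c_t$, then $\|\psi_t\|_\HH\gtrsim1$ by \eqref{eq:psi} and \eqref{eq:const}, and so $1-w_t\|\psi_t\|_\HH\lesssim\sigma/c_t\to0$. Dominated convergence yields $\sup_f\E[1-\langle Z_h\rangle]\to0$. By the Dambis--Dubins--Schwarz theorem, $Z_h$ is a Brownian motion stopped at $\langle Z_h\rangle$. Its mean squared distance from a standard normal variable is therefore $\E[1-\langle Z_h\rangle]$.
\end{proof}

We turn to optimality. In a standard model define
\[
h_\nu=\ell^{\,d/(2\beta+(1-\theta)_+)},\qquad r_\nu=\sigma\vee h_\nu^\beta,\qquad
\frac1{\capa(\Lambda)}=\inf\Big\{\|\varphi\|_\HH^2:\varphi\in\cH,\ \int\varphi=1\Big\}.
\]
Let $\mathcal R_\nu=\inf_{\tilde f}\sup_{f\in\Sigma(\beta,L)}\E[|\tilde f-f(x_0)|\wedge1]$, where $\tilde f$ ranges over all estimators based on $X$ on the whole of $[0,T]\times\Lambda$.

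\begin{theorem}\label{thm:minimax}
Consider a standard model, fix $\beta,L>0$ and let $\nu\to0$.
\begin{enumerate}[(a)]
\item We have $\mathcal R_\nu\sim r_\nu$, and $\hat f_{h_\nu}$ with $k\ge\beta-1$ attains this rate.
\item If $h_\nu^\beta=o(\sigma)$, which is always the case for $d\ge2$, then
\[
\frac{\mathcal R_\nu}{\sigma}\longrightarrow\Big(\frac2{\pi T\capa(\Lambda)}\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:minimax}.
\end{proof}

\begin{example}[Continued]
In a standard model $v_h^2\sim\ell^\rho+\ell^d\Theta(h)$. The first term is the squared error for estimating a constant reaction function. The second is the cost of resolving $f$ at scale $h$ from about $\ell^{-d}$ spatial cells of size $\ell$. For white noise we recover $r_\nu=\sigma^{2\beta/(2\beta+1)}$. For the heat equation with Riesz noise we obtain \eqref{eq:heat}, and for $d=1$ the two regimes meet at $\beta=\rho^2/(2(1-\rho)(2-\rho))$. With $\beta=1$ and $\rho=3/4$, for instance, the rate improves from $\nu^{1/8}$ to $\nu^{3/16}$.
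\end{example}

\begin{corollary}\label{cor:CLT}
In the setting of Theorem~\ref{thm:main}(d), let $z$ be the standard normal $(1-\bar\alpha/2)$-quantile. The intervals $\hat f_h\pm(C_KLh^\beta+z\cA_h)$ have length $\mathcal O_\PP(h^\beta+v_h)$ and asymptotic coverage at least $1-\bar\alpha$, uniformly over $\Sigma(\beta,L)$. Moreover,
\[
\cA_h^{-1}\big(\hat f_h-f(x_0)\big)\xrightarrow{d}N(0,1)
\]
if $h^\beta=o(\sigma)$, or if $B$ is boundedly invertible and $h^{\beta+1/2}=o(\sigma)$.
\end{corollary}
\begin{proof}
Only $\mathcal B_h/\cA_h\to0$ in probability needs an argument. In the first case $w_t\lesssim1$, so $\cA_h\gtrsim\sigma$. In the second case, $\int\psi_t=1$ and the Cauchy--Schwarz inequality give $w_t^2\lesssim|\{y\in\Gamma:|X_t(y)-x_0|\le h\}|$. Proposition~\ref{prop:density} then yields $\E\cA_h^{-1}\lesssim h^{1/2}/\sigma$.
\end{proof}

Unknown smoothness can be handled by intersecting confidence intervals as in \citet{GN}. We do not claim that the extra factor below is necessary.

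\begin{corollary}
In a standard model there is an estimator, depending on neither $\beta$ nor $L$, whose error is $\mathcal O_\PP(r_\nu\sqrt{\log\log(1/\nu)})$ uniformly over $\Sigma(\beta,L)$, for each $0<\beta\le k+1$ and $L>0$.
\end{corollary}
\begin{proof}
Let $J=\lceil\log^2\nu\rceil$ and $x=2\sqrt{\log J}$. For $h=2^{-j}$, $0\le j\le J$, let $I_j$ be the closed interval $\hat f_h\pm2x(\cA_h\vee v_h)$. Take the least $\hat\jmath$ with $\bigcap_{j\ge\hat\jmath}I_j\ne\emptyset$, and the point of this intersection closest to zero. Define $j^*$ by $2^{-j^*}\le h_\nu<2^{1-j^*}$. For small $\nu$ we have $j^*\le J$, and $C_KLh^\beta\le xv_h$ for $h\le h_\nu$ because $v_{h_\nu}\sim r_\nu$. By Theorem~\ref{thm:main}(a),(b), all $I_j$ with $j\ge j^*$ contain $f(x_0)$ with probability at least $1-2(J+1)J^{-2}$. On that event the estimator lies in $I_{j^*}$, whose length is $\mathcal O_\PP(xr_\nu)$ by Theorem~\ref{thm:main}(c).
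\end{proof}

\section{Controlling densities and spatial averages}\label{sec:prob}

In this section $f$ is any Borel function with $|f(x)|\le L(1+|x|)$. We fix $0<t\le T$ and abbreviate $\tau=t-s$. For $0\le s\le t$ define
\[
M_s(y)=S_{t,0}X_0(y)+\int_0^sb_r(y)\,\D r+\sigma\int_0^s\ip{G_{t,r}(y,\cdot)}{\D W_r},\qquad b_r=S_{t,r}f(X_r).
\]
Then $M_t(y)=X_t(y)$. The martingale part has a deterministic bracket, whose increment over $[s,t]$ is $V_{s,t}(y)$.

\subsection{One- and two-point densities}

Call a family of random variables $F$ \emph{sub-Gaussian} if $\|F\|_{L^p(\Omega)}\lesssim\sqrt p$ for $p\ge1$. Then, for some $0<\kappa\le1/4$, the first two moments of $(|F|-R)_+$ are $\lesssim e^{-\kappa R^2}$ for all $R>0$.

\begin{lemma}\label{lem:majorant}
The family $X_s(y)$ is sub-Gaussian. Moreover, $|b_s(y)|\le\bar b_s(y)$ for a sub-Gaussian family of functionals $\bar b_s(y)$ of $\bar W$ with the following property. Shifting $\bar W$ by $\int_0^\cdot\xi_r\,\D r$ changes $\bar b_s$ by at most $C\sigma\|\xi\|_{L^2([0,T],\cH)}$ in the norm of $\cH$.
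\end{lemma}
\begin{proof}
Let $(\mathcal Su)_s=\int_0^sS_{s,r}u_r\,\D r$. Then $\mathcal S^n$ has norm at most $(C_0T)^n/n!$, both for $\sup_{s,y}\|u_s(y)\|_{L^p(\Omega)}$ and for $\sup_s\|u_s\|$. By \eqref{eq:mild}, $|X|\le C+|\zeta|+L\mathcal S|X|$. When we iterate this inequality, the remainder vanishes in $L^1(\Omega)$. Hence
\[
|X|\le\bar X:=\sum_{n\ge0}(L\mathcal S)^n(C+|\zeta|).
\]
Put $\bar b_s=LS_{t,s}(1+\bar X_s)$. The claims follow because $\zeta$ is Gaussian with bounded variance and the shift changes it by $\sigma\mathcal S(B\xi)$.
\end{proof}

We record two elementary facts. Let $p_V$ be the density of $N(0,V)$ on $\R^n$, and let $g$ be a probability measure. First, if $V\succeq\lambda^{-2}I$, then $u=p_V*g$ satisfies
\begin{equation}\label{eq:key}
|\nabla u(x)\cdot b|\le\lambda R^2u(x)+\lambda^{n+1}\big(2e^{-R^2/4}+(|b|-R)_+\big),\qquad x,b\in\R^n,\ R>0.
\end{equation}
It suffices to check this for $u=p_V$. With $z=|V^{-1/2}x|$ we have $|\nabla p_V\cdot b|\le\lambda z|b|p_V$ and $p_V\le\lambda^ne^{-z^2/2}$. Now use $z|b|\le R^2+z^2\one_{\{z>R\}}+z(|b|-R)_+$ together with $z^2e^{-z^2/4}\le2$ and $ze^{-z^2/2}\le1$.

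Second, let $\D M_s=b_s\,\D s+\D N_s$ in $\R^n$, where $N$ is a continuous martingale with deterministic bracket. Put $V_s=\langle N\rangle_t-\langle N\rangle_s$, assumed positive definite for $s<t$, and $u_s=p_{V_s}*g$. The heat equation cancels the second-order term in It\^o's formula, so that
\begin{equation}\label{eq:ito}
\D\big(u_s(M_s)\big)=\nabla u_s(M_s)\cdot(b_s\,\D s+\D N_s),\qquad s<t.
\end{equation}
If $g$ has a Lipschitz-continuous density, then $\nabla u_s$ is bounded and \eqref{eq:ito} extends to $s=t$ with $u_t=g$.

\begin{proposition}\label{prop:density}
Let $g$ be a probability density on $\R$. Put $\bar u_s=p_{2\bar C\tau^\alpha}*g$ for $s<t$ and $\bar u_t=g$. Then
\[
\E\,\bar u_s(M_s(y))\lesssim t^{-\alpha/2},\qquad 0\le s\le t,\ y\in\Gamma.
\]
In particular, $X_t(y)$ has a density bounded by $Ct^{-\alpha/2}$. Under Assumption~\ref{ass:space} (spatial scaling), also
\[
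\E\big[\bar u_s(M_s(y))\,\bar u_s(M_s(y'))\big]\lesssim t^{-\alpha}D(y,y')^{-1},\qquad y\ne y'\in\Gamma.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1} (A bound in $\R^n$, $n\le2$). In the setting of \eqref{eq:ito}, suppose that $V_s\succeq c\tau^\alpha I$ and that $\tau^{\alpha/2}|b_s|$ is sub-Gaussian. Fix $x\in\R^n$ and put $m(s)=\E\,p_{V_s}(M_s-x)$ for $s<t$. Apply \eqref{eq:key} to the vector $\tau^{\alpha/2}b_s$ with $R^2=2\kappa^{-1}\log(eT/\tau)$. With \eqref{eq:ito} this gives, for almost every $s$,
\[
m'(s)\lesssim\tau^{-\alpha}\log(eT/\tau)\,m(s)+\tau^{2-(n+2)\alpha/2}.
\]
Since $\alpha<1$, the coefficient of $m$ is integrable and the last term is bounded. Gronwall's inequality yields $m(s)\lesssim m(0)+1\lesssim t^{-n\alpha/2}$. Thus the law of $M_s$, convolved with $N(0,V_s)$, has a density bounded by $Ct^{-n\alpha/2}$. This property passes to the weak limit as $s\uparrow t$, which is the law of $M_t$.

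\textbf{Step 2} (Application). For the first claim, apply Step~1 to $M(y)$. As $V_{s,t}(y)\le2\bar C\tau^\alpha$, the function $\bar u_s$ is a mixture of translates of $p_{V_{s,t}(y)}$.

For the second claim, apply Step~1 to $\big(M(y),(M(y')-M(y))/D(y,y')\big)$. Its covariance satisfies the hypothesis by Assumption~\ref{ass:space}(c). Its drift does so by Assumption~\ref{ass:space}(b), Minkowski's inequality and Lemma~\ref{lem:majorant}. Returning to the coordinates $(M(y),M(y'))$ multiplies densities by $D(y,y')^{-1}$. In these coordinates $V_s\preceq\operatorname{tr}(V_s)I\preceq2\bar C\tau^\alpha I$, so $\bar u_s\otimes\bar u_s$ is a mixture of translates of $p_{V_s}$.
\end{proof}

For the rest of this section let $t\ge t_*$ for a fixed $t_*>0$, on which constants may depend. Write $\tn\cdot$ for $\tn\cdot_\rho$ under Assumption~\ref{ass:space}, and for $\|\cdot\|$ otherwise. In both cases
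\begin{equation}\label{eq:dom}
|\varphi|\le\bar\varphi\quad\Longrightarrow\quad\|S_{s,r}^*\varphi\|_\HH\lesssim\tn{S_{s,r}^*\bar\varphi}\lesssim\tn{\bar\varphi},\qquad r\le s.
\end{equation}

\begin{corollary}\label{cor:energy}
Let $U_s=\one_\Gamma\bar u_s(M_s)$ and $0<h\le1$. If $\|\bar u_s\|_\infty\lesssim h^{-1}$, then $\sigma^2\E\tn{U_s}^2\lesssim v_h^2$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:density} gives $\E[U_s(y)U_s(y')]\lesssim h^{-1}$, which settles the general case. Under Assumption~\ref{ass:space} it gives the bound $h^{-1}\wedge D(y,y')^{-1}$. For $\eps>0$, split the following integral at $|y-y'|=\ell$ and substitute $u=D(y,y')$ in the inner part:
\begin{equation}\label{eq:integral}
\int_{|y-y'|\le\eps}\frac{h^{-1}\wedge D(y,y')^{-1}}{|y-y'|^\rho}\,\D y'
\lesssim\eps^{d-\rho}+\ell^{d-\rho}\int_0^1\frac{u^{\theta-1}}{h\vee u}\,\D u
\lesssim\eps^{d-\rho}+\ell^{d-\rho}\Theta(h).
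\end{equation}
It remains to take $\eps=\operatorname{diam}\Gamma$.
\end{proof}

\subsection{A lower bound for spatial averages}

From now on $u_s=p_{V_{s,t}(y)}*g$, where the dependence on $y\in\Gamma$ is suppressed. Differentiating the Gaussian density and using Assumption~\ref{ass:noise}, we find
\begin{equation}\label{eq:deriv}
|u_s'|\lesssim\tau^{-\alpha/2}\bar u_s,\qquad|u_s''|\lesssim\tau^{-\alpha}\bar u_s,\qquad\|\bar u_s\|_\infty\lesssim\|g\|_\infty\wedge\tau^{-\alpha/2}.
\end{equation}

\begin{proposition}\label{prop:design}
There is $c>0$ with the following property. Let $0<h\le1$, and let $g$ be a Lipschitz-continuous probability density supported in $[x_0-1,x_0+1]$ with $\|g\|_\infty\lesssim h^{-1}$. Then, for all $t_*\le t\le T$ and all Borel sets $\Gamma'\subset\Gamma$ of positive measure,
\[
\PP\Big(\int_{\Gamma'}g(X_t(y))\,\D y<c|\Gamma'|\Big)\lesssim\frac{v_h^2}{|\Gamma'|^2}.
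\]
\end{proposition}
\begin{proof}
\textbf{Step 1} (An integrating factor). Since $M_0$ is bounded and $V_{0,t}(y)\sim1$, we have $u_0(M_0(y))\ge c_0$ on $\Gamma$ for some $c_0>0$. Let $\lambda_s=(\underline C\tau^\alpha)^{-1/2}$ and let $\kappa$ belong to the family $\bar b$. For a constant $R_0$ to be chosen, put
\[
R_s^2=R_0^2\exp\Big(\frac2\kappa\int_0^s\lambda_r\,\D r\Big),\qquad
\mathcal E_s=\exp\Big(\int_0^s\lambda_rR_r^2\,\D r\Big)=\exp\Big(\frac\kappa2(R_s^2-R_0^2)\Big).
\]
Both functions are deterministic and bounded, and $\mathcal E_se^{-\kappa R_s^2}\le e^{-\kappa R_0^2}$. Apply \eqref{eq:ito} and the product rule to $\mathcal E_su_s(M_s(y))$. The derivative of $\mathcal E_s$ compensates the first term in \eqref{eq:key}. Integrating over $\Gamma'$ with the stochastic Fubini theorem, we obtain
\[
\mathcal E_t\int_{\Gamma'}g(X_t(y))\,\D y\ge c_0|\Gamma'|-\Phi+\mathcal N,
\]
where
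\begin{align*}
\Phi&=\int_0^t\mathcal E_s\lambda_s^2\int_{\Gamma'}\big(2e^{-R_s^2/4}+(\bar b_s(y)-R_s)_+\big)\,\D y\,\D s,\\
\mathcal N&=\sigma\int_0^t\mathcal E_s\ip{S_{t,s}^*(\one_{\Gamma'}u_s'(M_s))}{\D W_s}.
\end{align*}

\textbf{Step 2} (The error terms). As $\alpha<1$, we have $\int_0^t\lambda_s^2\,\D s\lesssim1$. Hence $\E\Phi\le C|\Gamma'|e^{-\kappa R_0^2}$ with $C$ independent of $R_0$. Fix $R_0$ such that $\E\Phi\le c_0|\Gamma'|/4$. By Lemma~\ref{lem:majorant}, $\Phi$ is Lipschitz-continuous along the Cameron--Martin space of $\bar W$, with a constant of order $\sigma$. The Gaussian Poincar\'e inequality \citep[Chapter~5]{Bogachev} bounds its variance by the square of this constant, so $\var(\Phi)\lesssim\sigma^2\le v_h^2$. Finally, \eqref{eq:dom}, \eqref{eq:deriv} and Corollary~\ref{cor:energy} give
\[
\E\mathcal N^2\lesssim\sigma^2\int_0^t\tau^{-\alpha}\,\E\tn{U_s}^2\,\D s\lesssim v_h^2.
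\]
By Chebyshev's inequality, $\Phi\le c_0|\Gamma'|/2$ and $|\mathcal N|\le c_0|\Gamma'|/4$ outside an event of probability $\lesssim v_h^2/|\Gamma'|^2$. Since $\mathcal E_t\lesssim1$, the claim follows.
\end{proof}

\subsection{The variance of spatial averages}

The next two results are not needed for the estimator. They answer the conjecture in Remark~4.5 of \citet{G}.

\begin{theorem}\label{thm:variance}
Let $f$ have Lipschitz constant at most $L$. Suppose that $\alpha<2/3$, or that Assumption~\ref{ass:space} (spatial scaling) holds with $\alpha(3-\theta)<2$. Then
\[
\var\Big(\int_\Gamma g(X_t(y))\,\D y\Big)\lesssim\sigma^2\|g\|_{L^1(\R)}^2,\qquad g\in L^1(\R),\ t_*\le t\le T.
\]
Every standard model satisfies one of the two conditions.
\end{theorem}

\begin{proposition}\label{prop:counter}
For each $2/3\le\alpha<1$ there is a model with $f=0$ and $X_0=0$ which satisfies Assumptions~\ref{ass:linear} and~\ref{ass:noise} with $\sigma(\nu)\to0$, and in which
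\[
h^{-2}\var\Big(\int_\Gamma K(X_t(y)/h)\,\D y\Big)\longrightarrow\infty,\qquad h\to0,
\]
for all fixed $\nu,t>0$ and every probability density $K$.
\end{proposition}

Both proofs are given in Appendix~\ref{app:variance}.

\section{Extension: Large observation windows}\label{sec:window}

Let $\tilde X$ solve \eqref{eq:SPDE} on $\R$ with $A_t=\Delta$, white noise and $\nu=\sigma=1$, and observe it on $(0,\lambda)$. The rescaled field $X_t(y)=\tilde X_t(\lambda y)$ solves \eqref{eq:SPDE} with $\nu=\lambda^{-2}$ and $\sigma=\lambda^{-1/2}$, and is observed on $\Gamma=(0,1)$. Here $C_0=1$ and $V_{s,t}(y)=((t-s)/(2\pi))^{1/2}$. Since $\Lambda$ was not required to be bounded, Theorem~\ref{thm:main} and Corollary~\ref{cor:CLT} apply with $v_h=(\lambda h)^{-1/2}$. This extends the rate $\lambda^{-\beta/(2\beta+1)}$ from Theorem~5.1 of \citet{G} to all $\beta>0$. The bandwidth condition $\sqrt\lambda\,h\to\infty$ used there is relaxed to $\lambda h\to\infty$.

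\appendix

\section{Results for Example~\ref{ex:standard}}\label{app:examples}

Put $\varsigma=(d-\rho)/2$, and let $H^\varsigma(\Lambda)$ be the space of restrictions of $H^\varsigma(\R^d)$. Up to a constant, $\tn\varphi_\rho^2=\int|\hat\varphi(z)|^2|z|^{-2\varsigma}\,\D z$. Hence, in a standard model,
\begin{equation}\label{eq:duality}
|\ip\varphi u|\lesssim\|\varphi\|_\HH\|u\|_{H^\varsigma(\Lambda)},\qquad\varphi\in\cH.
\end{equation}
In fact $\tn\cdot_\rho$ is equivalent to the dual norm of $H^\varsigma(\Lambda)$. Indeed, $\varsigma<d/2$, and on the bounded domain $\Lambda$ the dual norm also controls $\sup_{|z|\le1}|\hat\varphi(z)|$. For $d=1$ we have $\varsigma<1/2$, and then $H^\varsigma(0,1)=\operatorname{dom}((I-\Delta)^{\varsigma/2})$ under either boundary condition \citep{Fujiwara}. This proves the claim about spectral noise in Example~\ref{ex:standard}.

\begin{lemma}\label{lem:standard}
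A standard model satisfies Assumptions~\ref{ass:linear} and~\ref{ass:noise}, and also Assumption~\ref{ass:space} if $\rho<d$. If $d=1$ and $f=0$, then for all $y,y'\in\Lambda$
\begin{equation}\label{eq:gauss}
\var(X_t(y))\gtrsim t^\alpha\wedge\dist(y,\partial\Lambda)^{2H},\qquad\E|X_t(y)-X_t(y')|^2\lesssim t^{-\alpha}(|y-y'|/\ell)^{2H}.
\end{equation}
\end{lemma}
\begin{proof}
The semigroups are symmetric and sub-Markovian, so Assumption~\ref{ass:linear} holds. Write $G_\tau=G_{s+\tau,s}$, $R_\tau=\ell\tau^{1/a}$ and $\Pi_R(z)=R^{-d}(1+|z|/R)^{-d-a}$. Note that $R_\tau\lesssim1$ and $(R_\tau/\ell)^{2H}=\tau^\alpha$.

\textbf{Step 1} (Kernel bounds). We have
\begin{equation}\label{eq:kernel}
G_\tau(y,\eta)\lesssim\Pi_{R_\tau}(y-\eta),\qquad\text{and, if }d=1,\quad|\partial_yG_\tau(y,\eta)|\lesssim R_\tau^{-1}\Pi_{R_\tau}(y-\eta).
\end{equation}
For $a=2$ the first bound follows from the Gaussian upper bound for the heat kernel; see Theorem~3.2.9 of \citet{Davies} for the Neumann case. On $(0,1)$ both bounds follow from the method of images,
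\[
G_\tau(y,\eta)=R_\tau^{-1}\sum_{n\in\mathbb Z}\Big[q\Big(\frac{y-\eta+2n}{R_\tau}\Big)\mp q\Big(\frac{y+\eta+2n}{R_\tau}\Big)\Big].
\]
Here $q$ is the symmetric $a$-stable density, and $q(z)+|q'(z)|\lesssim(1+|z|)^{-1-a}$. This is the tail estimate of \citet{BG}; note that $-q'(z)/(2\pi z)$ is the radial profile of the three-dimensional stable density.

\textbf{Step 2} (Upper bounds). By \eqref{eq:kernel} and scaling, $\sigma^2\|G_\tau(y,\cdot)\|_\HH^2\lesssim\sigma^2R_\tau^{-\rho}=\tau^{\alpha-1}$. This gives the upper bound in Assumption~\ref{ass:noise}. For $\varphi\ge0$ we have $S_{s+\tau,s}^*\varphi\lesssim\Pi_{R_\tau}*\varphi$, so Assumption~\ref{ass:space}(a) follows from Minkowski's inequality. Next,
\begin{equation}\label{eq:L1}
\|G_\tau(y,\cdot)-G_\tau(y',\cdot)\|_{L^1}\lesssim1\wedge\frac{|y-y'|}{R_\tau}\lesssim D(y,y')\tau^{-\alpha/2}.
\end{equation}
For $d=1$ this holds on $\Lambda$ by \eqref{eq:kernel}. For $d\ge2$ it holds on $\Gamma$ by the interior gradient estimate for bounded solutions of the heat equation \citep[Section~2.3]{Evans}. This proves Assumption~\ref{ass:space}(b).

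For $d=1$ and $f=0$, \eqref{eq:L1} bounds the increments of $\E X_t$. By \eqref{eq:kernel},
\[
\E|\zeta_t(y)-\zeta_t(y')|^2\lesssim\int_0^\infty\tau^{\alpha-1}\Big(1\wedge\frac{|y-y'|^2}{R_\tau^2}\Big)\D\tau\lesssim(|y-y'|/\ell)^{2H}.
\]
The second bound in \eqref{eq:gauss} follows.

\textbf{Step 3} (Lower bounds). We test against a bump function, as is customary for local non-determinism \citep{Pitt}. Let $\mathcal V$ be the left-hand side in Assumption~\ref{ass:space}(c), with $t-s=\tau$. Fix a smooth $0\le\chi\le1$ with compact support in the open unit ball and $\chi=1$ near zero. For $y_0\in\Lambda$ and $0<R\le R_\tau\wedge\dist(y_0,\partial\Lambda)$ put $\chi_R=\chi((\cdot-y_0)/R)$ and $\delta=R^a/\nu\le\tau$. Then
\[
\|\chi_R\|_{H^\varsigma(\Lambda)}\lesssim R^{\rho/2},\qquad\|A\chi_R\|_{H^\varsigma(\Lambda)}\lesssim R^{\rho/2-a}.
\]
In case (i) this is scaling. In case (ii) it follows from $\|(I-\Delta)^{p/2}\chi_R\|\lesssim R^{1/2-p}$, which holds for $p\in\{0,4\}$ and, by interpolation, in between. Differentiating $r\mapsto(1-r/\delta)e^{\nu rA}\chi_R$ gives
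\[
\chi_R(y)=\int_0^\delta\big\langle G_r(y,\cdot),\,\delta^{-1}\chi_R-(1-r/\delta)\nu A\chi_R\big\rangle\,\D r.
\]
The second argument has $H^\varsigma$-norm $\lesssim R^{\rho/2}/\delta$. Since $\sigma^2\delta R^{-\rho}=(R/\ell)^{2H}$, the Cauchy--Schwarz inequality and \eqref{eq:duality} yield
\begin{equation}\label{eq:LND}
\mathcal V\gtrsim(R/\ell)^{2H}\big(c_1\chi_R(y)+c_2\chi_R(y')\big)^2.
\end{equation}
Taking $c_2=0$, $y_0=y$ and $R$ maximal proves the lower bounds in Assumption~\ref{ass:noise} and \eqref{eq:gauss}.

Now let $y\ne y'\in\Gamma$ and $R^*=R_\tau\wedge\dist(\Gamma,\partial\Lambda)\sim R_\tau$. Put $m=\tau^\alpha\wedge(|y-y'|/\ell)^{2H}\gtrsim\tau^\alpha D(y,y')^2$. With $y_0=y'$ and $R=R^*\wedge|y-y'|$, \eqref{eq:LND} gives $\mathcal V\gtrsim mc_2^2$. With $y_0=y$ and $R=R^*$ it gives $\mathcal V\gtrsim\tau^\alpha(c_1+c_2\chi_R(y'))^2$. For this second choice,
\[
\tau^\alpha(1-\chi_R(y'))^2\lesssim\tau^\alpha\big(1\wedge|y-y'|/R_\tau\big)^{2H}=m.
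\]
Therefore $\tau^\alpha(c_1+c_2)^2\lesssim\mathcal V+mc_2^2\lesssim\mathcal V$, which proves Assumption~\ref{ass:space}(c).
\end{proof}

\section{Further results for Section~\ref{sec:main}}\label{app:minimax}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\textbf{Step 1} (The upper rate). If $\theta<1$, then $\ell^d\Theta(h_\nu)=h_\nu^{2\beta}$. If $\theta\ge1$, then $\rho<d$, and both $h_\nu^{2\beta}=\ell^d$ and $\ell^d\Theta(h_\nu)$ are $o(\sigma^2)$. In either case $v_{h_\nu}\sim r_\nu$, and Theorem~\ref{thm:main} gives the upper bound in (a).

\textbf{Step 2} (The parametric lower bound). By the Riesz representation theorem, an element $u\in\cH$ with $\sup_\varphi\ip\varphi u/\|\varphi\|_\HH<\infty$ lies in the range of $B$. Its preimage $B^{-1}u$ of least norm has norm equal to this supremum. By \eqref{eq:duality}, $\|B^{-1}u\|\lesssim\|u\|_{H^\varsigma(\Lambda)}$. In particular, $\|B^{-1}\one_\Lambda\|^2=\capa(\Lambda)<\infty$.

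For a constant reaction function $f\equiv c\in[-L,L]$, the solution is a fixed function of the shifted process $\bar W_t+c\sigma^{-1}tB^{-1}\one_\Lambda$. By sufficiency, observing this process amounts to observing one $N(c,\sigma^2/(T\capa(\Lambda)))$ variable. The range of $c/\sigma$ exhausts $\R$ and the rescaled loss increases to $|\cdot|$. The minimax theorem for the normal location model \citep[Chapter~8]{vdV} therefore gives
\begin{equation}\label{eq:lowerconst}
\liminf_{\nu\to0}\mathcal R_\nu/\sigma\ge\E\big|N\big(0,(T\capa(\Lambda))^{-1}\big)\big|=\Big(\frac2{\pi T\capa(\Lambda)}\Big)^{1/2}.
\end{equation}

\textbf{Step 3} (The information in a bump). For (a) it remains to show $\mathcal R_\nu\gtrsim h_\nu^\beta$ when $\theta<1$. Then $d=1$ and $2\varsigma=\theta H$. Let $h=h_\nu$, $f_0=0$ and $f_1(x)=\eps h^\beta\chi((x-x_0)/h)$, with $\chi$ as in Appendix~\ref{app:examples}. Both functions are smooth, and they lie in $\Sigma(\beta,L)$ for small $\eps$.

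Let $X$ be the Gaussian solution for $f_0$, and let $s_t(y)$ be the standard deviation of $X_t(y)$. By \eqref{eq:gauss} and $H<1$, we have $\int_\Lambda s_t(y)^{-1}\,\D y\lesssim t^{-\alpha/2}$. Put $E=\{|X_t(y)-x_0|\le h\}$ and $F=X_t(y')-X_t(y)$. Then
\[
\PP(E)\lesssim h/s_t(y),\qquad\E[\one_EF^2]\lesssim h\,\E[F^2]/s_t(y).
\]
For the second bound, write $F=cZ+F'$, where $Z$ is $X_t(y)$ standardised and $F'$ is independent of $Z$, and use that $(1+z^2)e^{-z^2/2}$ is bounded.

The difference $f_1(X_t(y'))-f_1(X_t(y))$ is $\lesssim\eps h^\beta(1\wedge|F|/h)$ in modulus. It vanishes unless $X_t(y)$ or $X_t(y')$ lies within $h$ of $x_0$. The Sobolev--Slobodeckij form of the norm, symmetry in $(y,y')$ and \eqref{eq:gauss} thus give
\begin{align*}
\E\|f_1(X_t)\|_{H^\varsigma(\Lambda)}^2
&\lesssim\eps^2h^{2\beta+1}t^{-\alpha/2}\Big(1+\int_0^\infty\Big(1\wedge\frac{(z/\ell)^{2H}}{t^\alpha h^2}\Big)\frac{\D z}{z^{1+2\varsigma}}\Big)\\
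&\lesssim\eps^2h^{2\beta+1-\theta}\ell^{-2\varsigma}t^{-\alpha(1+\theta)/2},
\end{align*}
where the integral is absent if $\varsigma=0$. The power of $t$ is integrable, and $\sigma^2\ell^{2\varsigma}=\ell=h^{2\beta+1-\theta}$. Consequently, $\xi_t=\sigma^{-1}B^{-1}f_1(X_t)$ satisfies $\E\int_0^T\|\xi_t\|^2\,\D t\lesssim\eps^2$.

\textbf{Step 4} (Two hypotheses). Let $\varrho$ be the first time at which $\int_0^t\|\xi_s\|^2\,\D s$ reaches $1/16$. Fix $\eps$ so small that $\PP(\varrho\le T)\le1/4$. Girsanov's theorem gives a measure $\mathrm Q$ under which $\bar W-\int_0^{\cdot\wedge\varrho}\xi_s\,\D s$ is a cylindrical Wiener process. The Kullback--Leibler divergence is at most $1/32$, so $\mathrm{TV}(\PP,\mathrm Q)\le1/8$ by Pinsker's inequality. By pathwise uniqueness, $X$ coincides on $\{\varrho>T\}$ with the solution for $f_1$ driven by the new Wiener process. The laws of the data under $f_0$ and $f_1$ therefore have total variation distance at most
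\[
\mathrm{TV}(\PP,\mathrm Q)+\mathrm Q(\varrho\le T)\le2\,\mathrm{TV}(\PP,\mathrm Q)+\PP(\varrho\le T)\le1/2.
\]
Le Cam's two-point inequality yields $\mathcal R_\nu\ge\eps h_\nu^\beta/4$, which completes (a).

\textbf{Step 5} (An efficient estimator). Assume $h_\nu^\beta=o(\sigma)$ and let $h=h_\nu$. Then $\rho<d$, and $\ell^{d-\rho}\Theta(h)\to0$ by Step~1. Fix $0<t_*<T$ and $\varphi\in C_c(\Lambda)$ with $\int\varphi=1$. Choose a window $\Gamma\supset\operatorname{supp}\varphi$ at positive distance from $\partial\Lambda$. Constants may depend on these choices.

For $0<\eps<1$, partition $\Gamma$, up to a null set, into finitely many non-empty open cells $\Gamma_j$ of diameter at most $\eps^{\rho+2}$. Construct $\psi_t^j$ and $\cT_t^j$ as in Section~\ref{sec:main}, with $\Gamma_j$ in place of $\Gamma$. With $c$ from Proposition~\ref{prop:design}, which does not depend on the cells, define
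\[
\varphi_t=\sum_j\Big(\int_{\Gamma_j}\varphi\Big)\psi_t^j,\qquad
\omega_t=1\wedge\min_j\Big(\frac{2\cT_t^j}{c|\Gamma_j|}-1\Big)_+,\qquad
\tilde f=\frac1{T-t_*}\int_{t_*}^T\omega_t\ip{\varphi_t}{\D Y_t}.
\]
The integral is understood as in Remark~\ref{rem:pathwise}. For fixed $\eps$, Proposition~\ref{prop:design} gives $\PP(\omega_t\ne1)=\mathcal O(\sigma^2)$. By \eqref{eq:psi}, the drift part of $\tilde f$ thus differs from $f(x_0)$ by $\mathcal O(h^\beta+\sigma^2)=o(\sigma)$ in $L^1(\Omega)$, uniformly in $f$.

Next we show that $\varphi_t$ is close to $\varphi$ in the norm $\|\cdot\|_\HH$. On $\{\omega_t>0\}$, \eqref{eq:psi} implies
\[
\int_{\Gamma_j}(\varphi_t-\varphi)=0\quad\text{for all }j,\qquad\|\varphi_t-\varphi\|_{L^1}\le C,\qquad|\varphi_t-\varphi|\le C\one_\Gamma\big(1+\bar K_h(X_t)\big),
\]
with $C$ independent of $\eps$. Split the kernel $|z|^{-\rho}$ in $\tn{\varphi_t-\varphi}_\rho^2$ into $(|z|\vee\eps)^{-\rho}$ and a remainder. The first part has Lipschitz constant $\rho\eps^{-\rho-1}$. By the cancellation on each cell, it contributes at most $C\eps$. The remainder is bounded by $|z|^{-\rho}\one_{\{|z|\le\eps\}}$. By Proposition~\ref{prop:density} and \eqref{eq:integral}, its expected contribution is at most $C\eps^{d-\rho}+o(1)$. Hence, uniformly in $f$ and $t\ge t_*$,
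\[
\E\|\omega_t\varphi_t-\varphi\|_\HH^2\le C(\eps+\eps^{d-\rho})+o(1).
\]
Compare the martingale part of $\tilde f$ with the Gaussian variable $\sigma(T-t_*)^{-1}\ip\varphi{W_T-W_{t_*}}$. It\^o's isometry gives
\[
\limsup_{\nu\to0}\frac{\mathcal R_\nu}\sigma\le\Big(\frac2{\pi(T-t_*)}\Big)^{1/2}\|\varphi\|_\HH+C(\eps+\eps^{d-\rho})^{1/2}.
\]
Let $\eps\to0$, then $t_*\to0$, and minimise over $\varphi$, using that $C_c(\Lambda)$ is dense in $\cH$. Together with \eqref{eq:lowerconst}, this proves (b).
\end{proof}

\section{Further results for Section~\ref{sec:prob}}\label{app:variance}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
In a standard model, either $\rho=d=1$ and $\alpha\le1/2$, or $\rho<d$ and $\alpha(3-\theta)/2=1+(H-d)/a<1$. This proves the last claim.

By Proposition~\ref{prop:density}, the spatial average is a bounded linear map from $L^1(\R)$ to $L^1(\Omega)$. By linearity and Fatou's lemma we may assume that $g$ is a smooth, compactly supported probability density. Then \eqref{eq:ito} shows that the average equals a constant plus
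\[
\int_0^tF_s\,\D s+\sigma\int_0^t\ip{S_{t,s}^*(\one_\Gamma u_s'(M_s))}{\D W_s},\qquad F_s=\int_\Gamma u_s'(M_s(y))b_s(y)\,\D y.
\]

\textbf{Step 1} (The martingale). By \eqref{eq:deriv}, Corollary~\ref{cor:energy} applies with $h=(\tau/T)^{\alpha/2}$. Under either hypothesis it gives
\[
\E\tn{U_s}^2\lesssim\tau^{-\delta}\qquad\text{for some }0<\delta<1-\alpha.
\]
Indeed, take $\delta=\alpha/2$ under the first hypothesis. Under the second, take $\delta=\alpha(1-\theta)/2$ if $\theta<1$, and any small $\delta$ otherwise. By \eqref{eq:dom} and \eqref{eq:deriv}, the martingale has variance $\lesssim\sigma^2\int_0^t\tau^{-\alpha-\delta}\,\D s\lesssim\sigma^2$.

\textbf{Step 2} (The drift). By Lemma~E.1 of \citet{G}, $X_s(y)$ is Malliavin differentiable. Its derivative with respect to $\bar W$ satisfies, for $r<s$,
\[
\mathcal D_rX_s(y)=\sigma B^*G_{s,r}(y,\cdot)+\int_r^s\int_\Lambda G_{s,r'}(y,\eta)f'(X_{r'}(\eta))\,\mathcal D_rX_{r'}(\eta)\,\D\eta\,\D r',
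\]
where $f'(X)$ stands for a field bounded by $L$. Iterate this equation. Positivity of $G$ and the evolution property show that, pathwise for $\varphi\in\cH$,
\[
\int_\Lambda\varphi(y)\mathcal D_rX_s(y)\,\D y=\sigma B^*\Psi_r,\qquad|\Psi_r|\le\sum_{n\ge0}\frac{(LT)^n}{n!}S_{s,r}^*|\varphi|.
\]
Since $M_s=S_{t,s}X_s$ and $b_s=S_{t,s}f(X_s)$, the chain rule expresses $\mathcal D_rF_s$ in this form with
\[
\varphi=S_{t,s}^*\big(\one_\Gamma u_s''(M_s)b_s\big)+f'(X_s)\,S_{t,s}^*\big(\one_\Gamma u_s'(M_s)\big).
\]
Hence $\|\mathcal D_rF_s\|\lesssim\sigma\tau^{-\alpha}\tn{U_s(1+|b_s|)}$ by \eqref{eq:dom} and \eqref{eq:deriv}. For $R>0$ we have
\[
U_s(1+|b_s|)\le(1+R)U_s+C\tau^{-\alpha/2}\one_\Gamma(|b_s|-R)_+,
\]
and $\tn\cdot\lesssim\|\cdot\|$ on $L^2(\Gamma)$. Choose $R^2=\kappa^{-1}\log(eT/\tau)$. The Poincar\'e inequality yields
\[
\var(F_s)^{1/2}\le\Big(\E\int_0^s\|\mathcal D_rF_s\|^2\,\D r\Big)^{1/2}\lesssim\sigma\tau^{-\alpha-\delta/2}\sqrt{\log(eT/\tau)}.
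\]
This is integrable in $s$, and Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
\textbf{Step 1} (The model). Let $\Lambda=\Gamma=(0,1)$ and $a=1/(1-\alpha)\ge3$, and fix an integer $m>a$. Let $E_n$ be the operator that averages over dyadic intervals of length $2^{-n}$. Put $\lambda_0=0$, $\lambda_n=2^{an/m}$ for $n\ge1$, and
\[
A=-\sum_{n\ge1}\lambda_n(E_n-E_{n-1}),\qquad\text{so that}\qquad e^{rA}=\sum_{n\ge0}\big(e^{-r\lambda_n}-e^{-r\lambda_{n+1}}\big)E_n.
\]
This semigroup is symmetric and has a bounded Markov kernel for $r>0$. For $\varphi\in C_c^\infty(\Lambda)$ we have $\|(E_n-E_{n-1})\varphi\|=\mathcal O(2^{-n})$, so $\varphi\in\operatorname{dom}(A)$. Thus Assumption~\ref{ass:linear} holds.

Let $B$ be the conditional expectation given the binary digits in positions $m,2m,3m,\dots$. Its range has an orthonormal basis of Walsh functions. This basis consists of the constant function and, for each $j\ge1$, of $2^{j-1}$ functions with values $\pm1$ which depend only on the digits $m,\dots,jm$ and have $A$-eigenvalue $-2^{aj}$. With $\sigma^2=\nu^{1/a}$ we obtain
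\[
V_{s,s+\tau}(y)=\sigma^2\Big(\tau+\sum_{j\ge1}2^{j-1}\int_0^\tau e^{-2\nu2^{aj}r}\,\D r\Big)\sim\sigma^2\tau(\nu\tau)^{-1/a}=\tau^\alpha,
\]
which is Assumption~\ref{ass:noise}.

\textbf{Step 2} (Divergence). Fix $\nu$ and $t$, and let constants depend on them. The pairs $(y,y')$ whose selected digits first differ in position $jm$ form a set of measure $2^{-j}$. For such a pair, $(X_t(y),X_t(y'))$ is a centred non-degenerate Gaussian vector with
\[
\E|X_t(y)-X_t(y')|^2\le C\sum_{i\ge j}2^{i(1-a)}\le C2^{-j(a-1)}.
\]
Its density at the origin is therefore at least $c2^{j(a-1)/2}$. By Fatou's lemma,
\[
\liminf_{h\to0}\E\Big[\Big(\frac1h\int_\Gamma K(X_t(y)/h)\,\D y\Big)^2\Big]\ge c\sum_{j\ge1}2^{j(a-3)/2}=\infty.
\]
The first moment stays bounded, so the variance diverges.
\end{proof}

\end{document}
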